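\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Asl}{\widehat{\mathfrak{sl}}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Two free bosons and the Urod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

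\begin{abstract}
We give a short free field proof of the theorem of Bershtein, Feigin and
Litvinov that the product of the Urod and Virasoro vertex algebras is an
extension of two Virasoro algebras. It uses neither the Drinfeld--Sokolov
reduction nor the coset construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $Z(\epsilon_1,\epsilon_2,\mathsf{a};q)$ be the generating series of the
equivariant volumes of the moduli spaces of rank two framed sheaves on
$\mathbb{CP}^2$. Comparing the plane with its blow-up, Nakajima and Yoshioka
\cite{NY} obtained the relation
\[
Z(\epsilon_1,\epsilon_2,\mathsf{a};q)=\sum_{k\in\bbZ}\frac{q^{k^2}}{l_k}\,
Z(\epsilon_1,\epsilon_2{-}\epsilon_1,\mathsf{a}{+}k\epsilon_1;q)\,
Z(\epsilon_1{-}\epsilon_2,\epsilon_2,\mathsf{a}{+}k\epsilon_2;q)
\]
with explicit factors $l_k$. The AGT correspondence \cite{AGT} turns $Z$ into a
limit of conformal blocks of the Virasoro vertex algebra $\calM_b$, where
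$b^2=\epsilon_1/\epsilon_2$. So the relation involves three algebras $\calM_b$,
$\calM_{b_1}$, $\calM_{b_2}$, with
\begin{equation}\label{eq:b12}
b_1=b/\sqrt{1-b^2},\qquad b_2=\sqrt{b^2-1}.
\end{equation}

\subsection{}
Bershtein, Feigin and Litvinov \cite{BFL} found the link between these algebras.
They introduced the Urod algebra $\calU$, which is $\Asl(2)_1$ with a
nonstandard stress--energy tensor. Their main theorem describes
$\calU\otimes\calM_b$ as an extension of $\calM_{b_1}\otimes\calM_{b_2}$.

Their proof computes the diagonal Drinfeld--Sokolov reduction of
$\Asl(2)_1\otimes\Asl(2)_k$ in two ways. It requires the coset decomposition
\cite{GKO} at generic level, the vanishing and the values of the BRST cohomology
of Weyl modules, a spectral sequence, and the operator products of explicit
deformed cocycles. Arakawa, Creutzig and Feigin \cite{ACF} replaced the explicit
cocycles by an automorphism of the BRST complex and extended the theorem to
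simply laced Lie algebras. Their argument still rests on the theory of the
reduction and on the coset theorem \cite{ACL}.

\subsection{}
The proof below needs none of these tools. It has three steps.
\begin{enumerate}
\item Realize $\calM_b$ by a free boson $a$. Two linear combinations of $a$ and
the boson of $\calU$ give commuting Virasoro fields $t_1,t_2$. The current $f$
of $\Asl(2)_1$ has weight one for both. Hence $t_1-\frac12f$ and $t_2+\frac12f$
are commuting Virasoro fields as well.
\item The automorphism $\exp\bigl(\mathrm{Res}\,e(z)a(z)\bigr)$ moves this pair
into $\calU\otimes\calM_b$.
\item The modes of $f$ are triangular, so they do not change the joint spectrum
of the two operators $L_0$. This spectrum determines the decomposition.
\end{enumerate}
Besides standard free field calculus, the main theorem uses only the characters
of irreducible Virasoro modules at generic central charge.

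Several ingredients have precedents. The automorphism in step~(2) is modelled on
the gauge transformation behind the Miura map \cite{DS}. Like the automorphism
of \cite{ACF}, it is unipotent with respect to the charge in $\Asl(2)_1$. The
fields it produces are those written down in \cite{BFL}, see
Remark~\ref{rem:formula}. Free fields were used to find highest weight vectors
in related decompositions in \cite{BBFLT,HR,BFT}. The description of a lattice
algebra by one boson for each torus fixed point appears in \cite{Butson}. Our
rearrangement of characters is the one familiar from coset constructions
\cite{GKO}.

\subsection{}
Section~\ref{sec:res} contains the notation and the statements. The main theorem
is proved in Subsections~\ref{sub:free}--\ref{sub:main}. In
Subsection~\ref{sub:modules} the same construction gives the decompositions of
generic modules and of minimal models. The Conclusion comments on the scope of
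the method.

\section{Results}\label{sec:res}

\subsection{Vertex algebras}
Our reference is \cite{FBZ}. We identify a vector $u$ with its field
$u(z)=Y(u;z)=\sum u_{(n)}z^{-n-1}$, and write $u_n=u_{(n)}$ for currents. The
vacuum is $\vac$, the translation operator is $\partial$, and $uv=u_{(-1)}v$ is
the normally ordered product. If $u$ and $v$ lie in different tensor factors,
then $uv=u\otimes v$.

A \emph{Virasoro field} of central charge $c$ is a field
$T(z)=\sum L_nz^{-n-2}$ with
\begin{equation}\label{eq:TT}
T(z)T(w)\sim\frac{c/2}{(z-w)^4}+\frac{2T(w)}{(z-w)^2}+\frac{\partial T(w)}{z-w}.
\end{equation}
It is a \emph{stress--energy tensor} if in addition $L_{-1}=\partial$ and $L_0$
is diagonalizable.

\subsection{Algebra $\calU$}
Let $\varphi(z)\varphi(w)\sim\log(z-w)$. In the lattice vertex algebra
$V_{\sqrt2\bbZ}$ the currents $e=\rme^{\sqrt2\varphi}$,
$h=\sqrt2\,\partial\varphi$, $f=\rme^{-\sqrt2\varphi}$ satisfy $\partial e=he$
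and the relations of $\Asl(2)_1$:
\begin{equation}\label{eq:sl2}
\begin{gathered}
{}[h_m,h_n]=2m\delta_{m+n,0},\qquad [h_m,e_n]=2e_{m+n},\qquad
[h_m,f_n]=-2f_{m+n},\\
[e_m,f_n]=h_{m+n}+m\delta_{m+n,0},\qquad [e_m,e_n]=[f_m,f_n]=0.
\end{gathered}
\end{equation}
This algebra has two irreducible modules, $U_0=V_{\sqrt2\bbZ}$ and $U_1$. The
module $U_i$ is the sum of the Fock modules of $h$ with $h_0=2k$,
$k\in\bbZ+\frac i2$.

\begin{Definition}[\cite{BFL}]
The \emph{Urod algebra} $\calU$ is $V_{\sqrt2\bbZ}$ equipped with the
stress--energy tensor
\begin{equation}\label{eq:TU}
T_\calU=\tfrac14h^2+\tfrac12\partial h+\epsilon\,\partial^2e,\qquad\epsilon\ne0.
\end{equation}
\end{Definition}

The automorphism $\lambda^{h_0/2}$ multiplies $\epsilon$ by $\lambda$, so we are
free to choose $\epsilon$. The term $\partial^2e$ contributes nothing to
$L_{-1}$ and $L_0$. In particular, the lowest eigenvalue of $L_0$ on the Fock
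module with $h_0=2k$ is $k^2-k$.

\subsection{Main theorem}
For $P,m,n\in\bbC$ put
\begin{gather*}
c(b)=1+6(b+b^{-1})^2,\qquad \Delta(P,b)=\tfrac14(b+b^{-1})^2-P^2,\\
P^b_{m,n}=\tfrac12(mb^{-1}+nb),\qquad
\Delta^b_{m,n}=\Delta^b_{-m,-n}=\Delta(P^b_{m,n},b).
\end{gather*}
Let $\bbL_{P,b}$ be the irreducible Virasoro module with central charge $c(b)$
and highest weight $\Delta(P,b)$. For $P=P^b_{m,n}$ we write $\bbL^b_{(m,n)}$.
The module $\calM_b=\bbL^b_{(1,1)}$ is a vertex algebra with stress--energy
tensor $T_b$. We call $b$ \emph{generic} if $b^2\notin\mathbb{Q}$. In that case
the numbers $b_1,b_2$ from \eqref{eq:b12} are generic too.

Write $\chi=\mathrm{Tr}\,q^{L_0}$ and $(q)_\infty=\prod_{j\ge1}(1-q^j)$. We use
two classical facts \cite{FF,IK}.
\begin{itemize}
\item[(V1)] The Verma module of highest weight $\Delta(P,b)$ is irreducible
unless $P=P^b_{m,n}$ for some integers $m,n$ with $mn>0$.
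\item[(V2)] For generic $b$ and positive integers $m,n$ one has
\[
\chi(\bbL^b_{(m,n)})=\bigl(q^{\Delta^b_{m,n}}-q^{\Delta^b_{m,-n}}\bigr)/(q)_\infty .
\]
\end{itemize}

\begin{Theorem}[{\cite[Theorem 2.1]{BFL}}]\label{th:main}
Let $b$ be generic.

a) The $\calM_{b_1}\otimes\calM_{b_2}$-module
\[
\calA_b=\bigoplus_{n=1,3,5,\dots}\bbL^{b_1}_{(1,n)}\otimes\bbL^{b_2}_{(n,1)}
\]
admits the structure of a vertex algebra extension of
$\calM_{b_1}\otimes\calM_{b_2}$, with stress--energy tensor $T_{b_1}+T_{b_2}$.

b) There is an isomorphism of vertex algebras $\calA_b\cong\calU\otimes\calM_b$
which takes $T_{b_1}+T_{b_2}$ to $T_\calU+T_b$.
\end{Theorem}

The blow-up equations use the following version for modules.

\begin{Theorem}[{\cite[Theorem 2.2]{BFL}}]\label{th:rep}
Let $b$ be generic and $P\ne P^b_{m,n}$ for all $m,n\in\bbZ$. Put $P_1=Pb_1/b$
and $P_2=Pb/b_2$. Then for $i=0,1$
\[
U_i\otimes\bbL_{P,b}\cong\bigoplus_{k\in\bbZ+\frac{1-i}2}
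\bbL_{P_1+kb_1,\,b_1}\otimes\bbL_{P_2+kb_2^{-1},\,b_2}
\]
as modules over $\calM_{b_1}\otimes\calM_{b_2}$.
\end{Theorem}

\subsection{Minimal models}
Suppose that $b^2=-p/p'$ with coprime $p,p'\ge2$, and put $r=p+p'$. Then
$b_1^2=-p/r$ and $b_2^2=-r/p'$ have the same form. The \emph{Kac table} is the
set of weights $\Delta^b_{m,m'}$ with integers $0<m<p$, $0<m'<p'$. The
counterpart of (V2) is as follows \cite{FF,IK}.
\begin{itemize}
\item[(V3)] For such $m,m'$ one has
\[
\chi(\bbL^b_{(m,m')})=\frac1{(q)_\infty}\sum_{j\in\bbZ}
\bigl(q^{\Delta^b_{m+2pj,m'}}-q^{\Delta^b_{m+2pj,-m'}}\bigr).
\]
Moreover, $\bbL^b_{(m,m')}$ is the only irreducible subquotient of its Verma
module whose highest weight lies in the Kac table.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 2.3]{BFL}}]\label{th:min}
For $b,m,m'$ as above and $i=0,1$
\[
U_i\otimes\bbL^b_{(m,m')}\cong
\bigoplus_{\substack{0<n<r\\ n\equiv m+m'+i-1\ (\mathrm{mod}\ 2)}}
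\bbL^{b_1}_{(m,n)}\otimes\bbL^{b_2}_{(n,m')} .
\]
For $m=m'=1$ and $i=0$ this presents $\calU\otimes\calM_b$ as an extension of
$\calM_{b_1}\otimes\calM_{b_2}$, with $T_\calU+T_b=T_{b_1}+T_{b_2}$.
\end{Theorem}

For $(p,p')=(2,3)$ one has $\calM_b=\bbC$, and the theorem decomposes $U_0$ and
$U_1$ themselves \cite[Theorem 2.4]{BFL}.

\section{Constructions and Proofs}\label{sec:proofs}

\subsection{Free fields}\label{sub:free}
For now we only assume $b^2\ne0,\pm1$. Put
\[
s_1=-b_1^2,\qquad s_2=-b_2^{-2},\qquad \sigma=s_1s_2,\qquad \epsilon=s_2-s_1 .
\]
Then $s_1+s_2=1$, $b^2=-s_1/s_2$ and $\epsilon=(1+b^2)/(1-b^2)\ne0$. We take
this value of $\epsilon$ in \eqref{eq:TU}.

We use the free field realization of the Virasoro algebra \cite{FF} in the
following normalization. Let $J$ be a boson with
$[J_m,J_n]=2xy\,m\,\delta_{m+n,0}$, where $xy\neq0$, and let $\beta^2=-x/y$.
Then
\begin{equation}\label{eq:FF}
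\frac1{4xy}\bigl(J^2+2(y-x)\,\partial J\bigr)
\end{equation}
is a Virasoro field of central charge $c(\beta)$. The Fock module with label
$(m,n)\in\bbC^2$ is the one with $J_0=(n-1)x-(m-1)y$. Its highest vector is
primary of weight
\[
\frac{(nx-my)^2-(x-y)^2}{4xy}=\Delta^\beta_{m,n},
\]
and its character is $q^{\Delta^\beta_{m,n}}/(q)_\infty$. Note that
$\Delta^\beta_{1,-1}=\Delta^\beta_{-1,1}=1$.

Let $a$ be a new boson with $[a_m,a_n]=2\sigma m\,\delta_{m+n,0}$, and let $\pi$
be its Heisenberg vertex algebra. We apply \eqref{eq:FF} to three bosons in
$\calU\otimes\pi$:
\[
\begin{array}{c|c|c|c|c}
J&(x,y)&\beta&\text{Virasoro field}&\text{Fock modules}\\ \hline
a&(s_1,s_2)&b&T_b&\rmF_{m,n}\\
a+s_1h&(s_1,1)&b_1&t_1&\rmF^1_{m,n}\\
a-s_2h&(1,s_2)&b_2&t_2&\rmF^2_{m,n}
\end{array}
\]
The last two bosons are correctly normalized because $\sigma+s_j^2=s_j$. They
commute with each other, and therefore so do $t_1$ and $t_2$. We abbreviate
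$\Delta^j_{m,n}=\Delta^{b_j}_{m,n}$.

We have $T_b=(a^2+2\epsilon\,\partial a)/(4\sigma)$. Put
\[
A=\tfrac14h^2,\qquad B=\tfrac12\partial h+T_b .
\]
Expanding the squares in $t_1$ and $t_2$ gives
\begin{equation}\label{eq:t12}
t_1=s_1A+s_2B+\tfrac12(ha+\partial a),\qquad
t_2=s_2A+s_1B-\tfrac12(ha+\partial a).
\end{equation}
The sum $t_1+t_2=A+B$ is a stress--energy tensor of $\calU\otimes\pi$. It has
the same $L_0$ as $T_\calU+T_b$.

The bosons $a+s_1h$ and $a-s_2h$ span the same space as $a$ and $h$. On
$\rmF^1_{m,n}\otimes\rmF^2_{n,m'}$ we find $a_0=(m'-1)s_1-(m-1)s_2$ and
$h_0=n-m-m'+1$. Hence
\begin{equation}\label{eq:Fock}
U_i\otimes\rmF_{m,m'}=\bigoplus_{n\in m+m'+i-1+2\bbZ}
\rmF^1_{m,n}\otimes\rmF^2_{n,m'} .
\end{equation}
In particular, since $\pi=\rmF_{1,1}$, the vector $f$ is the highest vector of
$\rmF^1_{1,-1}\otimes\rmF^2_{-1,1}$. So it is primary of weight $1$ for both
$t_1$ and $t_2$.

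\begin{Lemma}\label{lem:shift}
The fields $t_1-\frac12f$ and $t_2+\frac12f$ are commuting Virasoro fields of
central charges $c(b_1)$ and $c(b_2)$.
\end{Lemma}

\begin{proof}
Put $g_j=(t_j)_{(0)}f$, so that $g_1+g_2=\partial f$. Then
\[
t_j(z)f(w)\sim\frac{f(w)}{(z-w)^2}+\frac{g_j(w)}{z-w},\qquad
f(z)t_j(w)\sim\frac{f(w)}{(z-w)^2}+\frac{\partial f(w)-g_j(w)}{z-w},
\]
where the second formula follows from the first by locality. Therefore
\begin{gather*}
t_j(z)f(w)+f(z)t_j(w)\sim\frac{2f(w)}{(z-w)^2}+\frac{\partial f(w)}{z-w},\\
t_1(z)f(w)-f(z)t_2(w)\sim0 .
\end{gather*}
Since $f(z)f(w)\sim0$, the first line gives \eqref{eq:TT} for the new fields,
and the second line shows that they commute.
\end{proof}

\subsection{The automorphism}\label{sub:auto}
Consider the operator
\[
D=\mathrm{Res}_z\,e(z)a(z)=\sum_{n\in\bbZ}e_{-n-1}\,a_n
\]
on the modules $U_i\otimes\rmF_{m,m'}$. Being the residue of a field, it
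satisfies $[D,Y(v;z)]=Y(Dv;z)$ for $v\in\calU\otimes\pi$ and commutes with
$\partial$. It raises $h_0$ by $2$. It commutes with $L_0$, because $e$ has
weight $0$ and $a$ has weight $1$. The eigenspaces of $L_0$ are
finite-dimensional, so $D$ is nilpotent on each of them. Thus $\exp(D)$ is
defined, and
\begin{equation}\label{eq:conj}
\exp(D)\,Y(v;z)\exp(-D)=Y(\exp(D)v;z).
\end{equation}
In particular $\exp(D)$ is an automorphism of the vertex algebra
$\calU\otimes\pi$. By Lemma~\ref{lem:shift},
\[
T_1=\exp(D)\bigl(t_1-\tfrac12f\bigr),\qquad
T_2=\exp(D)\bigl(t_2+\tfrac12f\bigr)
\]
are commuting Virasoro fields of central charges $c(b_1)$ and $c(b_2)$. Let
$\calV\subset\pi$ be the vertex subalgebra generated by $T_b$.

\begin{Proposition}\label{pr:T12}
The fields $T_1,T_2$ lie in $\calU\otimes\calV$, and $T_1+T_2=T_\calU+T_b$.
\end{Proposition}

\begin{proof}
From \eqref{eq:sl2} and $he=\partial e$ we get
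\begin{gather*}
e_0f=h,\qquad e_1f=\vac,\\
e_{-2}h=h\,\partial e-\partial^2e,\qquad e_{-1}h=-\partial e,\qquad e_0h=-2e,\\
e_0h^2=-2e_{-1}h-2he=0,\qquad e_1h^2=-2e_0h=4e .
\end{gather*}
In each line the higher modes of $e$ give zero. Inserting this into the
definition of $D$, we obtain
\begin{gather*}
De=0,\qquad Df=ha+\partial a,\qquad Dh=-2ea,\qquad D(h^2)=4e\,\partial a,\\
Da=2\sigma\,\partial e,\qquad D(a^2)=4\sigma(\partial e)a,\qquad
D(ha)=2\sigma(h\,\partial e-\partial^2e)-2ea^2 .
\end{gather*}
Hence $DT_b=(\partial e)a+\epsilon\,\partial^2e$, and
\begin{equation}\label{eq:DAB}
DA=e\,\partial a,\qquad DB=-e\,\partial a+\epsilon\,\partial^2e,\qquad
D^2f=2\sigma h\,\partial e-2ea^2 .
\end{equation}
The vector $D(A+B)=\epsilon\,\partial^2e$ is killed by $D$. So
\[
T_1+T_2=\exp(D)(A+B)=A+B+\epsilon\,\partial^2e=T_\calU+T_b .
\]

It remains to show that $T_1\in\calU\otimes\calV$. By \eqref{eq:t12},
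\[
T_1=\exp(D)\bigl(-\tfrac12f+s_1A+s_2B+\tfrac12Df\bigr).
\]
We sort the terms by the eigenvalue of $h_0$. The components with $h_0=-2$ and
$h_0=0$ are $-\frac12f$ and $s_1A+s_2B$. By \eqref{eq:DAB}, the component with
$h_0=2$ is
\begin{align*}
s_1DA+s_2DB+\tfrac14D^2f
&=-\tfrac12e\,(a^2+2\epsilon\,\partial a)
+s_2\epsilon\,\partial^2e+\tfrac\sigma2h\,\partial e\\
&=-2\sigma\,e\,T_b+s_2\epsilon\,\partial^2e+\tfrac\sigma2h\,\partial e .
\end{align*}
All three lie in $\calU\otimes\calV$. Finally, $T_1$ has weight $2$, while the
subspace with $h_0=2k$ starts in weight $k^2-k$. So the rest of $T_1$ is a
multiple of $\rme^{2\sqrt2\varphi}\in\calU$.
\end{proof}

\begin{Remark}\label{rem:formula}
The last coefficient is not needed, but it is easily found from $D^3f=0$ and
$D(e\,\partial a)=4\sigma\rme^{2\sqrt2\varphi}$. The result is
\[
T_1=-\tfrac12f+\tfrac{s_1}4h^2+\tfrac{s_2}2\partial h+s_2T_b-2\sigma\,e\,T_b
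+s_2\epsilon\,\partial^2e+\tfrac\sigma2h\,\partial e
-2\sigma\epsilon\,\rme^{2\sqrt2\varphi}.
\]
For our value of $\epsilon$ this is the field $T_{b_1}$ of
\cite[Section 3.3]{BFL}. So we obtain the same embedding as that paper.
\end{Remark}

\subsection{Characters}\label{sub:char}
Let $M$ be a subquotient of a Virasoro module $\rmF_{m,m'}$. Every $\bbL_{P,b}$
is of this kind. By Proposition~\ref{pr:T12}, the modes $L^{(1)}_n,L^{(2)}_n$ of
$T_1,T_2$ define an action of $\Vir\oplus\Vir$ on $N=U_i\otimes M$, which
depends only on the Virasoro module $M$. The operators $L_0^{(1)}$ and
$L_0^{(2)}$ commute, and their sum $L_0$ is diagonalizable with
finite-dimensional eigenspaces. So $N$ is the direct sum of finite-dimensional
generalized joint eigenspaces $N_{\lambda}$, $\lambda=(\lambda_1,\lambda_2)$,
which we call weight spaces. Put
\[
\ch N=\sum_\lambda\dim N_\lambda\;q_1^{\lambda_1}q_2^{\lambda_2}.
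\]
Clearly $\ch(U_i\otimes M)$ is additive in short exact sequences of modules $M$.

\begin{Proposition}\label{pr:char}
For all $m,m'\in\bbC$
\[
\ch(U_i\otimes\rmF_{m,m'})=\frac1{(q_1)_\infty(q_2)_\infty}
\sum_{n\in m+m'+i-1+2\bbZ}q_1^{\Delta^1_{m,n}}\,q_2^{\Delta^2_{n,m'}} .
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:conj}, the pair $L_0^{(1)},L_0^{(2)}$ is conjugate to the pair
$(t_1)_{(1)}-\frac12f_1$, $(t_2)_{(1)}+\frac12f_1$. In the monomial basis of the
right side of \eqref{eq:Fock} the operators $(t_j)_{(1)}$ are diagonal, while
$f_1$ lowers $n$. So on each eigenspace of $L_0$ the pair is triangular, and
$f_1$ does not contribute to the diagonal. The character is therefore that of
\eqref{eq:Fock} with respect to $t_1,t_2$.
\end{proof}

\begin{Lemma}\label{lem:irr}
Let $N$ be a module over $\Vir$ or $\Vir\oplus\Vir$ which is the sum of its
weight spaces. If $N$ has the same central charges and character as an
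irreducible highest weight module $\bbL$, then $N\cong\bbL$.
\end{Lemma}

\begin{proof}
The weight space of $N$ corresponding to the highest weight of $\bbL$ is a line.
The positive modes kill it, since their target weights do not occur. So it
generates a highest weight submodule, which maps onto $\bbL$. By the equality of
characters this submodule is $N$ and the map is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sub:main}
Let $b$ be generic. The Virasoro module $\calV$ is generated by $\vac$, and
$L_{-1}\vac=0$. So its character is at most $(1-q)/(q)_\infty$, and (V2) gives
$\calV=\calM_b$.

The modules $\rmF_{1,1}/\calM_b$ and $\rmF_{1,-1}$ both have character
$q/(q)_\infty$. This is the character of the Verma module of weight
$\Delta^b_{1,-1}$, which is irreducible by (V1). By Lemma~\ref{lem:irr} the two
modules are isomorphic, so there is an exact sequence
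\[
0\to\calM_b\to\rmF_{1,1}\to\rmF_{1,-1}\to0 .
\]
Apply Proposition~\ref{pr:char} to both Fock modules, and then combine the terms
$n$ and $-n$ using $\Delta^2_{-n,\pm1}=\Delta^2_{n,\mp1}$:
\begin{align*}
(q_1)_\infty(q_2)_\infty\ch(\calU\otimes\calM_b)
&=\sum_{n\text{ odd}}q_1^{\Delta^1_{1,n}}
\Bigl(q_2^{\Delta^2_{n,1}}-q_2^{\Delta^2_{n,-1}}\Bigr)\\
&=\sum_{n=1,3,\dots}\Bigl(q_1^{\Delta^1_{1,n}}-q_1^{\Delta^1_{1,-n}}\Bigr)
\Bigl(q_2^{\Delta^2_{n,1}}-q_2^{\Delta^2_{n,-1}}\Bigr).
\end{align*}
By (V2) this says that $\ch(\calU\otimes\calM_b)=\ch\calA_b$.

Now group the weight spaces of $\calU\otimes\calM_b$ by the class of $\lambda_1$
in $\bbC/\bbZ$. This is a decomposition into $\Vir\oplus\Vir$ submodules. Since
$s_1\notin\mathbb{Q}$, the numbers
\[
\Delta^1_{1,n}=\frac{n^2-1}4\,s_1-\frac{n-1}2,\qquad n=1,3,5,\dots,
\]
lie in distinct classes. So each nonzero summand has the character of a single
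irreducible module $\bbL^{b_1}_{(1,n)}\otimes\bbL^{b_2}_{(n,1)}$, and it is
isomorphic to that module by Lemma~\ref{lem:irr}. Thus
$\calU\otimes\calM_b\cong\calA_b$ as $\Vir\oplus\Vir$ modules.

The vacuum has weight $(0,0)$, so it is the highest weight vector of the summand
$n=1$. Hence this summand is the vertex subalgebra
$\calM_{b_1}\otimes\calM_{b_2}$ generated by $T_1=T_{b_1}$ and $T_2=T_{b_2}$.
Transport the vertex algebra structure of $\calU\otimes\calM_b$ to $\calA_b$.
The sum $T_1+T_2$ is the image of the stress--energy tensor $t_1+t_2$ under an
automorphism of $\calU\otimes\pi$, and it equals $T_\calU+T_b$ by
Proposition~\ref{pr:T12}. This proves both a) and b). \qed

\subsection{Proofs of Theorems \ref{th:rep}, \ref{th:min}}\label{sub:modules}
In these theorems the highest weights of different summands may differ by
integers, so we need a substitute for the splitting by $\bbC/\bbZ$.

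All modules below are graded by $L_0$, with finite-dimensional components in
degrees $d,d+1,\dots$ for some $d$. Such a module, if nonzero, has a highest
weight vector in its lowest degree, and hence an irreducible highest weight
subquotient. Fix $K$. Induction on the total dimension in degrees below $d+K$
gives a finite filtration in which each factor is an irreducible highest weight
module $\bbL_\lambda$ or vanishes in these degrees. So, as usual,
$\ch N=\sum_\lambda[N:\bbL_\lambda]\ch\bbL_\lambda$. The multiplicities are
determined by $\ch N$, by induction on the degree.

\begin{Lemma}\label{lem:split}
Let $N$ be a $\Vir\oplus\Vir$ module of this kind, with
$\ch N=\sum_{\lambda\in\Lambda}\ch\bbL_\lambda$ for a set $\Lambda$ of distinct
weights. Suppose that for $\lambda\ne\mu$ in $\Lambda$ the module $\bbL_\mu$ is
not a subquotient of the Verma module of highest weight $\lambda$. Then
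$N\cong\bigoplus_{\lambda\in\Lambda}\bbL_\lambda$.
\end{Lemma}

\begin{proof}
Take $\lambda\in\Lambda$ of lowest degree. The line $N_\lambda$ generates a
highest weight submodule. By the assumption its maximal proper submodule has no
irreducible subquotients, and so is zero. Thus $\bbL_\lambda\subset N$. The same
argument applies to the contragredient module, which has the same character.
Dualizing, we get a surjection $N\to\bbL_\lambda$, necessarily nonzero on
$N_\lambda$. Hence $N=\bbL_\lambda\oplus N'$. Repeat the argument with $N'$.
Each degree is exhausted after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Write $P=P^b_{m,-m}$ with $m\in\bbC$. Then $\bbL_{P,b}\cong\rmF_{m,-m}$ by (V1)
and Lemma~\ref{lem:irr}. Put $n=2k$ in Proposition~\ref{pr:char}. Since
\[
P^{b_1}_{m,2k}=P_1+kb_1,\qquad P^{b_2}_{2k,-m}=P_2+kb_2^{-1},
\]
$\ch(U_i\otimes\bbL_{P,b})$ is the sum of the characters of the Verma modules
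with the highest weights listed in the theorem.

Let $u,v\in\bbZ$. The equality $P_1+kb_1=P^{b_1}_{u,v}$ would give
$P=P^b_{u,v-u-2k}$, and the equality $P_2+kb_2^{-1}=P^{b_2}_{u,v}$ would give
$P=P^b_{u-v-2k,v}$. Both are excluded, so these Verma modules are irreducible by
(V1). Their highest weights are distinct, because $P_1+kb_1=-(P_1+k'b_1)$ would
give $P=P^b_{0,-k-k'}$. Now Lemma~\ref{lem:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
By additivity, $\ch(U_i\otimes M)=\sum_{\bbL}[M:\bbL]\ch(U_i\otimes\bbL)$, where
$\bbL$ runs over irreducible highest weight modules and the sum is finite in
each degree. So $\ch(U_i\otimes M)$ depends linearly on $\chi(M)$, and we may
apply Proposition~\ref{pr:char} to each term of the formula in (V3). Put
\[
\theta(n)=\sum_{j\in\bbZ}q_1^{\Delta^1_{m+2pj,n}},\qquad
\eta(n)=\sum_{j\in\bbZ}
\Bigl(q_2^{\Delta^2_{n+2rj,m'}}-q_2^{\Delta^2_{n+2rj,-m'}}\Bigr).
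\]
Both functions have period $2r$; for $\theta$ this follows from
$\Delta^1_{m+p,n+r}=\Delta^1_{m,n}$. The function $\eta$ is odd, so
$\eta(0)=\eta(r)=0$. With all sums restricted to $n\equiv m+m'+i-1\pmod 2$, we
get
\begin{multline*}
(q_1)_\infty(q_2)_\infty\ch\bigl(U_i\otimes\bbL^b_{(m,m')}\bigr)
=\sum_{n\in\bbZ}\theta(n)
\Bigl(q_2^{\Delta^2_{n,m'}}-q_2^{\Delta^2_{n,-m'}}\Bigr)\\
=\sum_{n\bmod 2r}\theta(n)\eta(n)
=\sum_{0<n<r}\bigl(\theta(n)-\theta(-n)\bigr)\eta(n).
\end{multline*}
By (V3) for $b_1$ and $b_2$, this is the required identity of characters.

If $n\ne n'$ gave the same pair of highest weights, then $(n+n')p=2mr$ and
$(n+n')p'=2m'r$. This would force $mp'=m'p$, which is impossible for $0<m<p$.
All the weights lie in the Kac tables, so the second part of (V3) allows us to
apply Lemma~\ref{lem:split}. The last assertion follows as in
Subsection~\ref{sub:main}, using the images of $T_1,T_2$ in the quotient
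$\calU\otimes\calM_b$ of $\calU\otimes\calV$.
\end{proof}

\section{Conclusion}

\subsection{}
The construction accounts for the unusual term in $T_\calU$. In the larger
algebra $\calU\otimes\pi$ the tensor $T_\calU+T_b$ is conjugate to the ordinary
free field tensor $t_1+t_2$. The term $\epsilon\,\partial^2e$ is exactly the
correction $D(t_1+t_2)$ created by the conjugation.

\subsection{}
We have treated only the Virasoro case. The results of \cite{ACF} on higher rank
and on the Drinfeld--Sokolov functor itself are not reproved here. The
decomposition \eqref{eq:Fock} has an analogue for any simply laced root lattice.
It would be interesting to find the corresponding analogues of
Lemma~\ref{lem:shift} and of the operator $D$ for $W$-algebras.

\begin{thebibliography}{99}

\bibitem{AGT} L.~F.~Alday, D.~Gaiotto, Y.~Tachikawa, \emph{Liouville correlation
functions from four-dimensional gauge theories}, Lett. Math. Phys. \textbf{91}
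(2010), 167--197, arXiv:0906.3219.

\bibitem{ACF} T.~Arakawa, T.~Creutzig, B.~Feigin, \emph{Urod algebras and
translation of W-algebras}, Forum Math. Sigma \textbf{10} (2022), e33,
arXiv:2010.02427.

\bibitem{ACL} T.~Arakawa, T.~Creutzig, A.~Linshaw, \emph{W-algebras as coset
vertex algebras}, Invent. Math. \textbf{218} (2019), 145--195.

\bibitem{BBFLT} A.~Belavin, M.~Bershtein, B.~Feigin, A.~Litvinov,
G.~Tarnopolsky, \emph{Instanton moduli spaces and bases in coset conformal field
theory}, Comm. Math. Phys. \textbf{319} (2013), 269--301, arXiv:1111.2803.

\bibitem{BFL} M.~Bershtein, B.~Feigin, A.~Litvinov, \emph{Coupling of two
conformal field theories and Nakajima--Yoshioka blow-up equations}, Lett. Math.
Phys. \textbf{106} (2016), 29--56, arXiv:1310.7281.

\bibitem{BFT} M.~Bershtein, B.~Feigin, A.~Trufanov, \emph{Highest-weight vectors
and three-point functions in GKO coset decomposition}, arXiv:2404.14350.

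\bibitem{Butson} D.~Butson, \emph{Vertex algebras from divisors on Calabi--Yau
threefolds}, arXiv:2312.03648.

\bibitem{DS} V.~Drinfeld, V.~Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{FF} B.~Feigin, D.~Fuchs, \emph{Representations of the Virasoro
algebra}, in: Representations of Lie Groups and Related Topics, Adv. Stud.
Contemp. Math. \textbf{7}, Gordon and Breach, 1990, 465--554.

\bibitem{FBZ} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex Algebras and Algebraic
Curves}, Math. Surveys Monogr. \textbf{88}, Amer. Math. Soc., 2004.

\bibitem{GKO} P.~Goddard, A.~Kent, D.~Olive, \emph{Unitary representations of
the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. \textbf{103}
(1986), 105--119.

\bibitem{HR} L.~Hadasz, B.~Ruba, \emph{Decomposition of
$\widehat{\mathfrak{sl}_2}_{,k}\oplus\widehat{\mathfrak{sl}_2}_{,1}$ highest
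weight representations for generic level $k$ and equivalence between
two-dimensional CFT models}, arXiv:2312.14695.

\bibitem{IK} K.~Iohara, Y.~Koga, \emph{Representation Theory of the Virasoro
Algebra}, Springer Monographs in Mathematics, Springer, 2011.

\bibitem{NY} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup. I.
4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355,
arXiv:math/0306198.

\end{thebibliography}
\end{document}
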